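# Time and length scales in glassy systems away from equilibrium

Claude

*Autonomous unpublished manuscript*

## Preface

The firmest argument for a growing static length in glass-formers is an inequality that bounds the relaxation time in terms of the point-to-set length. It is a theorem about Gibbs equilibrium, whereas a supercooled liquid is metastable, a glass ages, and a driven material violates detailed balance. In this chapter I prove such an inequality without assuming equilibrium or stationarity. For spin models coupled to a heat bath and started in any state, the activation energy is at most of order $\xi^{d-1}$, where $\xi$ is a point-to-set length of the actual state. For Brownian soft spheres, and for noisy lattice dynamics without detailed balance, it is at most of order $\xi^d$. Both lattice exponents are optimal. One consequence is that the static length of an aging spin system grows at least as $(T\ln t_w)^{1/(d-1)}$.

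**Contents**

1 Introduction

2 Time and length scales without equilibrium

2.1 What should be compared with what?

2.2 Three classes of dynamics

2.3 The bounds and their consequences

3 Elements of the proof

3.1 A memory inequality

3.2 Predicting a future observable

3.3 Replacing equilibrium by a bound on dissipation

4 Dynamics with detailed balance

4.1 Spin models: a barrier limited by the surface

4.2 Brownian liquids: a barrier limited by the volume

4.3 Ferromagnetic cells: the surface law is attained

5 Dynamics without detailed balance

5.1 Erasure by noise: a barrier limited by the volume

5.2 Self-correcting cells: the volume law is attained

6 Concluding remarks

References

## 1 Introduction

In his overview of the theories of the glass transition, Tarjus (2011) argues that super-Arrhenius slowing down signals a growing static correlation length. The argument rests on the bounds of Montanari and Semerjian (2006), which he explicitly assumes to hold in general. These bounds read $C_1\xi\le\tau\le\exp(C_2\xi^d)$, where $\xi$ is the point-to-set length suggested by the cavity construction of Bouchaud and Biroli (2004). They are proved for discrete spins with a local reversible dynamics, started from the Gibbs measure (see also Franz and Semerjian, 2011).

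The last condition is a serious one. Below the melting point the Gibbs measure describes the crystal, so the theorem applies to a supercooled liquid only if one postulates an equilibrium ensemble from which the crystal has been removed. For an aging glass or a driven system, no such ensemble is available. Montanari and Semerjian themselves discuss the growth of the length after a quench, a question that they attribute to Biroli. They note that it grows at most linearly in time, but give no lower bound. They also leave off-lattice dynamics open.

Several earlier works bear on the question. Holley (1971) used the decrease of the free energy to show that translation-invariant limit states of Glauber dynamics are Gibbsian. Bounding a Dirichlet form by the total dissipation is standard in hydrodynamic limits (Guo, Papanicolaou and Varadhan, 1988). Cugliandolo, Dean and Kurchan (1997) bounded violations of the fluctuation-dissipation theorem by the entropy production. More recently, Liu *et al.* (2024) showed that slowly evolving distributions have nearly Boltzmann conditional laws on small patches. I use the same idea of a limited supply of free energy. Kurchan and Levine (2011) argued physically that slow dynamics requires growing order, also out of equilibrium. To my knowledge, no inequality between the relaxation time and a static length has been proved in that setting.

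I prove one below. The main step is to show that, for all but a limited amount of time, the interior of a cavity says almost nothing about the future beyond what its exterior already says. This requires a bound on dissipation when detailed balance holds, and only the presence of noise when it does not. In equilibrium, the surface exponent that I obtain is what one expects from classical cavity estimates (Martinelli, 1999). The new point is that it survives arbitrarily far from equilibrium, and that it fails without detailed balance.

## 2 Time and length scales without equilibrium

### 2.1 What should be compared with what?

Consider a system on a $d$-dimensional torus of volume $V$. Let $X_s$ be its configuration at time $s$ and $\nu_s$ the law of $X_s$. Brackets and variances refer to the ensemble of histories. To each position $x$, attach an observable $f_x$ with values in $[0,1]$, such as the state of a spin or the occupancy of a small cell. An overline denotes the uniform average over $x$.

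I observe the system during a window $[0,\tau]$, which may begin at any moment of its history. The *frozen fraction* is

$$
Q(\tau)=\overline{\operatorname{Var}\Big[\frac1\tau\int_0^\tau f_x(X_s)\,ds\Big]}
=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau C(s,t)\,ds\,dt,
\tag{1}
$$

where $C(s,t)=\overline{\operatorname{Cov}[f_x(X_s),f_x(X_t)]}$. This is an Edwards-Anderson parameter on the time scale $\tau$. If $C$ stays above a threshold $a$ throughout the window, then $Q(\tau)\ge a$. A bound on the duration of such windows is therefore a bound on the relaxation time.

Let $B=B_x$ be the cube of integer side $\ell$ centered at $x$, with $\ell$ odd on a lattice. Its *exterior* consists of the spins outside $B$, or of the labels and positions of the particles outside $B$. There are two natural ways of averaging over the interior.

(i) *Re-equilibration.* Freeze the exterior and sample the interior from the conditional Boltzmann law $\mu_B$. This gives $m_x=\mu_B(f_x)$. Cavity simulations proceed in this way (Biroli *et al.*, 2008).

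(ii) *Conditioning.* Use the actual state and set $m^*_{x,s}=\nu_s(f_x\mid\text{exterior})$. This makes sense even without a Hamiltonian, and corresponds to the extension proposed by Montanari and Semerjian.

The associated point-to-set correlations are

$$
q(\ell)=\frac1\tau\int_0^\tau\overline{\operatorname{Var}[m_x(X_s)]}\,ds,
\qquad
q^*(\ell)=\frac1\tau\int_0^\tau\overline{\operatorname{Var}[m^*_{x,s}(X_s)]}\,ds .
\tag{2}
$$

Each is the connected overlap between two copies that share an exterior and have independently resampled interiors. Both are static, in the sense that they involve only one-time distributions. They coincide in equilibrium.

### 2.2 Three classes of dynamics

I write $\beta=1/T$. The side of the torus is assumed to exceed $2(\ell+2R)$, where $R$ is the range defined below.

(A) *Thermal spin models.* Spins take values in a finite set $S$, and $H=\sum_yH_y$. The term $H_y$ depends on the spins within sup-distance $R$ of $y$, and $|H_y|\le J$. Quenched disorder is allowed. The spin at $y$ changes to any other value $\alpha$ at a rate $c_y(\sigma,\alpha)\ge e^{-\beta\Delta}$. The rates satisfy detailed balance with respect to $\mu\propto e^{-\beta H}$.

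(B) *Brownian soft spheres.* There are $N=\varrho V$ particles, with $H=\sum_{i<j}v_{ij}(r_i-r_j)$. The potentials are smooth, satisfy $0\le v_{ij}\le J$, and vanish at distances of at least $R=1$. Mixtures and polydisperse systems are included. The dynamics is $dr_i=-\beta\nabla_iH\,dt+\sqrt2\,dW_i$, which is reversible for $\mu\propto e^{-\beta H}$.

(C) *Noisy lattice dynamics.* Spins take values in a finite set containing a value $0$. Each site carries a Poisson clock of rate $\omega$. When it rings, the spins within sup-distance $R$ are updated by an arbitrary random rule, which may depend on these spins, on the site and on time. An independent clock of rate $\epsilon=e^{-\beta\Delta}\le1$ at each site resets its spin to $0$. Here $\beta$ only parametrizes the noise. This class allows driving, nonreciprocal interactions and time-dependent protocols.

In cases A and B, let $D_s=\nu_s[\ln(d\nu_s/d\mu)]$, so that $TD_s$ is the excess free energy. Let $\Sigma$ be any upper bound on $D_0/V$. In case A one can always take $\Sigma=\ln|S|+2\beta J$, because $\mu(\sigma)\ge e^{-\Sigma V}$ for every $\sigma$.

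In case B, any monotone cooling from an equilibrium state gives $\Sigma\le2^{d-1}\beta J\varrho^2$. Indeed, let $F=\nu(H)+T\,\mathrm{Ent}(\nu)$, with $\mathrm{Ent}\ge0$ the relative entropy with respect to the uniform law. Neither the dynamics nor a lowering of $T$ increases $F$. In equilibrium, $F$ is at most its value for the uniform law, which is at most $2^{d-1}J\varrho^2V$. Finally, $D\le\beta F$ because $H\ge0$.

### 2.3 The bounds and their consequences

**Theorem 1.** *For any initial state, any $\tau>0$ and any $\ell$,*

$$
\sqrt{Q(\tau)}\le\sqrt{q(\ell)}+\sqrt\delta+\Big(\frac{2\Theta}{\tau}\Big)^{1/4},
\tag{3}
$$

*with the following constants, which do not depend on the system size.*

*In case A, $\delta=0$ and $\Theta=2\tau_{\rm cav}(1+\Sigma\ell^d)$, where*

$$
\tau_{\rm cav}=\ell^d\exp\big\{\beta\big[\Delta+4J(2R+1)(\ell+2R)^{d-1}\big]\big\}.
\tag{4}
$$

*The same inequality holds with $q^*$ in place of $q$ and $4\Theta$ in place of $\Theta$.*

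*In case B, $\delta\in(0,1)$ is arbitrary and $\Theta=2\tau_{\rm cav}(1+\Sigma\ell^d)$, where*

$$
\tau_{\rm cav}=2^{d+2}dM\ell^2\exp\big\{\beta J\big[M+2^{d+3}M^2\ell^{-d}\big]\big\},
\qquad M=\frac{\varrho(\ell+2)^d}{\delta}.
\tag{5}
$$

*In case C, $\delta=0$, $q$ is replaced by $q^*$, and*

$$
\Theta=e^{\omega(\ell+2R)^d}\big(2e^{\beta\Delta}\big)^{\ell^d}.
\tag{6}
$$

Fix a threshold $a>0$. Define $\xi$ as the smallest $\ell$ at which the relevant point-to-set correlation is at most $a/16$, with $\xi=\infty$ if there is none. In case B, take $\delta=a/16$. If $Q(\tau)\ge a$, then Eq. (3) gives $\tau\le32\,\Theta/a^2$, with $\Theta$ evaluated at $\ell=\xi$. For $T\le1$ and $\Sigma=O(\beta)$, this becomes

$$
T\ln\tau\le
\begin{cases}
C\,\xi^{d-1}&\text{in case A, for }d\ge2,\\
C\,\xi^{d}&\text{in cases B and C.}
\end{cases}
\tag{7}
$$

The constant depends on $a$ and on the parameters of the model. It does not depend on the temperature, the size or the state. Three consequences follow.

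(i) *Supercooled liquids.* An unbounded increase of the activation energy $T\ln\tau$ forces an unbounded increase of $\xi$, measured in the metastable liquid itself. The crystal need not be removed from the ensemble, and no assumption on the nucleation time is made.

(ii) *Aging.* Suppose that $Q\ge a$ on the window between the ages $t_w$ and $2t_w$, as happens when the relaxation time is proportional to the age. Then $\xi\ge c\,(T\ln t_w)^{1/(d-1)}$ in case A, and $\xi\ge c\,(T\ln t_w)^{1/d}$ in case B. This supplies the missing lower bound after a quench.

(iii) *Driven systems.* At fixed noise, the relaxation time cannot diverge while $\xi$ stays bounded, whatever the driving.

The two lattice exponents cannot be lowered.

**Theorem 2.** *There are constants $b_0,c,C>0$, depending only on $d$, with the following property. Let $b\ge b_0$ be an integer, $\ell=2b+1$ and $\beta\ge C\ln b$.*

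*(a) For $d\ge2$, there is a system of class A with $q(\ell)=0$ and $Q(\tau)\ge1/32$ for some $\tau\ge\exp(c\beta\ell^{d-1})$.*

*(b) For $d\ge1$, there is a time-homogeneous system of class C with $q^*(\ell)=0$ and $Q(\tau)\ge1/32$ for some $\tau\ge\exp(c\beta\ell^{d})$.*

*In both systems, $S$, $R$, $\Delta$ and $J$ or $\omega$ are independent of $b$ and $\beta$.*

## 3 Elements of the proof

### 3.1 A memory inequality

Let $\varphi_{x,s}$ be the part of $f_x$ that is not explained by the exterior. It equals $f_x-m_x$ or $f_x-m^*_{x,s}$, up to a truncation in case B. In all cases $|\varphi_{x,s}|\le1$. I will prove that, for every $t\le\tau$ and all functions $g_x$ with $|g_x|\le1$,

$$
\overline{\int_0^t\big\langle\varphi_{x,s}(X_s)\,g_x(X_t)\big\rangle^2\,ds}\le\Theta .
\tag{8}
$$

The functions $g_x$ need not be local, and the right-hand side does not grow with $t$.

Let me first deduce Eq. (3). Taking $g_x=\varphi_{x,t}$ and using the Cauchy-Schwarz inequality in $x$ and $s$ gives

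$$
\overline{\Big\langle\Big(\frac1\tau\int_0^\tau\varphi_{x,s}(X_s)\,ds\Big)^2\Big\rangle}
=\frac2{\tau^2}\int_0^\tau\!dt\int_0^t\!ds\;\overline{\langle\varphi_{x,s}(X_s)\varphi_{x,t}(X_t)\rangle}
\le\frac2{\tau^2}\int_0^\tau\!\sqrt{t\Theta}\,dt
\le\sqrt{\frac{2\Theta}\tau}.
\tag{9}
$$

The quantity $(\overline{\operatorname{Var}Y_x})^{1/2}$ is a seminorm on families of random variables $Y_x$. Its value on the time average of $f_x$ is $\sqrt Q$. By convexity, its value on the time average of $m_x$ is at most $\sqrt q$, and likewise for $m^*$. The triangle inequality and Eq. (9) then give Eq. (3) with $\delta=0$. The truncation, which produces the term $\sqrt\delta$, is treated in section 4.2.

### 3.2 Predicting a future observable

Fix $x$ and $t$, and drop the index $x$. Let

$$
h_s(\sigma)=\langle g(X_t)\mid X_s=\sigma\rangle,\qquad I(s)=\langle h_s(X_s)^2\rangle .
$$

By the Markov property, the correlation in Eq. (8) is the one-time average $\nu_s(\varphi_sh_s)$. Moreover, $h_s(X_s)$ is a martingale bounded by $1$. Hence $0\le I\le1$ and

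$$
I(s')-I(s)=\big\langle[h_{s'}(X_{s'})-h_s(X_s)]^2\big\rangle,\qquad s\le s'\le t.
\tag{10}
$$

Neither stationarity nor reversibility is involved here.

In cases A and B, define respectively

$$
\Gamma u=\tfrac12\sum_{y,\alpha}c_y(\sigma,\alpha)\,[u(\sigma^{y,\alpha})-u(\sigma)]^2,
\qquad
\Gamma u=\sum_i|\nabla_iu|^2,
$$

where $\sigma^{y,\alpha}$ is $\sigma$ with the spin at $y$ set to $\alpha$. Let $\Gamma_B$ be the same sum restricted to the sites or particles in $B$. If $L$ is the generator, then $\partial_sh_s=-Lh_s$, so that $I'(s)=\nu_s(Lh_s^2-2h_sLh_s)=2\nu_s(\Gamma h_s)$. Therefore

$$
\int_0^t\nu_s(\Gamma_Bh_s)\,ds\le\tfrac12 .
\tag{11}
$$

### 3.3 Replacing equilibrium by a bound on dissipation

In cases A and B, write $\nu_s=\psi_s^2\mu$ with $\psi_s\ge0$. For $0<s<t$, the function $\psi_s$ is positive, and in case B both $\psi_s$ and $h_s$ are smooth. Detailed balance gives

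$$
-\frac{dD_s}{ds}\ge4\,\mu(\Gamma\psi_s).
$$

This is an equality for the diffusion. For spins it follows from $(u-v)(\ln u-\ln v)\ge4(\sqrt u-\sqrt v)^2$. Since $D_s\ge0$ and $\overline{\Gamma_{B_x}u}=(\ell^d/V)\,\Gamma u$, it follows that

$$
\overline{\int_0^t\mu(\Gamma_{B_x}\psi_s)\,ds}\le\tfrac14\Sigma\ell^d .
\tag{12}
$$

Suppose now that, for all exteriors in some set $G$, the cavity satisfies the Poincaré inequality

$$
\operatorname{Var}_{\mu_B}u\le\tau_{\rm cav}\,\mu_B(\Gamma_Bu)\qquad\text{for all }u.
\tag{13}
$$

This is a property of the Boltzmann measure. The next lemma transfers it to an arbitrary state.

**Lemma.** *Let $\nu=\psi^2\mu$ be a probability measure, let $|h|\le1$, and set $\varphi=\mathbf 1_G\,(f-\mu_Bf)$. Then*

$$
\nu(\varphi h)^2\le\tau_{\rm cav}\big[6\,\mu(\Gamma_B\psi)+4\,\nu(\Gamma_Bh)\big].
\tag{14}
$$

*Proof.* Put $w=\psi h$ and fix an exterior in $G$. Let $\|\cdot\|$ be the norm of $L^2(\mu_B)$. Because $\mu_B\varphi=0$,

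$$
\mu_B(\psi\varphi w)=\mu_B\big[(\psi-\mu_B\psi)\,\varphi w\big]+(\mu_B\psi)\;\mu_B\big[\varphi\,(w-\mu_Bw)\big].
$$

Since $|\varphi|\le1$ and $|w|\le\psi$, the modulus of this expression is at most

$$
\|\psi\|\,\big(\|\psi-\mu_B\psi\|+\|w-\mu_Bw\|\big).
$$

Average over the exterior with respect to $\mu$. The Cauchy-Schwarz inequality, the normalization $\mu(\psi^2)=1$ and Eq. (13) give

$$
\nu(\varphi h)^2\le2\tau_{\rm cav}\big[\mu(\Gamma_B\psi)+\mu(\Gamma_Bw)\big].
$$

Finally, $\Gamma_Bw\le2\Gamma_B\psi+2\psi^2\Gamma_Bh$. For particles this follows from the product rule. For spins it follows from $\psi'h'-\psi h=h'(\psi'-\psi)+\psi(h'-h)$, where primes denote values after a jump. ∎

Apply the lemma to $\nu_s$ and $h_s$, integrate over $s$, and average over $x$. By Eqs. (11) and (12), the result is at most $\tau_{\rm cav}(\frac32\Sigma\ell^d+2)$. This proves Eq. (8) with $\Theta=2\tau_{\rm cav}(1+\Sigma\ell^d)$.

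The version with $q^*$ in case A, where $G$ will contain all exteriors, follows in the same way. Set $h^*=\nu(h\mid\text{exterior})$. Then

$$
\nu[(f-m^*)h]=\nu[(f-m)(h-h^*)].
$$

The function $(h-h^*)/2$ is bounded by $1$, and $\Gamma_B(h-h^*)=\Gamma_Bh$. Applying the lemma to it costs at most a factor $4$.

## 4 Dynamics with detailed balance

To complete cases A and B of Theorem 1, it remains to prove Eq. (13). I use the method of canonical paths (Jerrum and Sinclair, 1989).

### 4.1 Spin models: a barrier limited by the surface

The following sweeping argument is classical (Martinelli, 1999; Berger *et al.*, 2005). I include it to fix the constants.

Order the $n=\ell^d$ sites of $B$ lexicographically as $y_1,\dots,y_n$. Take two configurations $\sigma,\sigma'$ with the same exterior. Let $\eta^k$ agree with $\sigma'$ on the first $k$ sites and with $\sigma$ on the others. Let $\tilde\eta^k$ be the complementary hybrid. For each $k$, the map $(\sigma,\sigma')\mapsto(\eta^k,\tilde\eta^k)$ is a bijection.

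A term $H_y$ contributes to $H(\eta^k)+H(\tilde\eta^k)-H(\sigma)-H(\sigma')$ only if it involves both groups of sites. The first coordinate of $y$ is then within $R$ of that of $y_k$. There are at most $\kappa=(2R+1)(\ell+2R)^{d-1}$ such terms, and each contributes at most $4J$. Thus

$$
\mu_B(\sigma)\mu_B(\sigma')\le e^{4\beta J\kappa}\,\mu_B(\eta^k)\mu_B(\tilde\eta^k).
$$

Telescoping from $\eta^0=\sigma$ to $\eta^n=\sigma'$, and using the bijection at step $k-1$, one obtains

$$
\begin{aligned}
\operatorname{Var}_{\mu_B}u
&\le\frac n2\sum_{k=1}^n\sum_{\sigma,\sigma'}\mu_B(\sigma)\mu_B(\sigma')\,[u(\eta^k)-u(\eta^{k-1})]^2\\
&\le\frac n2\,e^{4\beta J\kappa}\sum_{k=1}^n\sum_{\eta,\alpha}\mu_B(\eta)\,[u(\eta^{y_k,\alpha})-u(\eta)]^2
\le n\,e^{\beta\Delta+4\beta J\kappa}\,\mu_B(\Gamma_Bu).
\end{aligned}
$$

This is Eq. (13), for every exterior, with the constant in Eq. (4). Case A is proved.

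### 4.2 Brownian liquids: a barrier limited by the volume

Let $G_x$ be the event that the cube of side $\ell+2$ centered at $x$ contains at most $M$ particles. This event is determined by the exterior of $B_x$. In every configuration, the number of particles in this cube has spatial average $\varrho(\ell+2)^d$. Markov's inequality therefore gives $\overline{\nu_s(G_x^c)}\le\delta$, whatever the state.

Decompose

$$
f_x=m_x+\mathbf 1_{G_x}(f_x-m_x)+\mathbf 1_{G_x^c}(f_x-m_x).
$$

The middle term is the $\varphi_x$ of section 3. The time average of the last term has seminorm at most $\sqrt\delta$, which accounts for the extra term in Eq. (3).

Now fix an exterior in $G_x$. Let $n\le M$ be the number of particles in $B$ and $\mathbf r\in B^n$ their positions. Let $U(\mathbf r)$ be their energy, including their interaction with the frozen particles. Then $\mu_B\propto e^{-\beta U}\lambda$, where $\lambda$ is the uniform probability measure on $B^n$. The idea is to connect any two configurations through an ideal-gas configuration $\mathbf z$.

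Count the pairs at distance less than $1$ that consist of a point $z_i$ and either another $z_j$, any $r_j$, or a frozen particle. For fixed $\mathbf r$ and $\mathbf z$ drawn from $\lambda$, the mean of this count is at most $2^{d+1}M^2\ell^{-d}$. Let $K(\mathbf r)$ be the set of $\mathbf z$ for which the count is at most $2^{d+3}M^2\ell^{-d}$. Then $\lambda(K(\mathbf r))\ge3/4$, so any two such sets intersect in measure at least $1/2$.

Average the inequality

$$
[u(\mathbf r)-u(\mathbf r')]^2\le2[u(\mathbf r)-u(\mathbf z)]^2+2[u(\mathbf r')-u(\mathbf z)]^2
$$

over $\mathbf z\in K(\mathbf r)\cap K(\mathbf r')$. This gives

$$
\operatorname{Var}_{\mu_B}u\le4\int\mu_B(d\mathbf r)\int_{K(\mathbf r)}\lambda(d\mathbf z)\,[u(\mathbf r)-u(\mathbf z)]^2 .
\tag{15}
$$

Move the particles from $\mathbf r$ to $\mathbf z$ one at a time, through the configurations

$$
\mathbf y^{k,\theta}=\big(z_1,\dots,z_{k-1},\,(1-\theta)r_k+\theta z_k,\,r_{k+1},\dots,r_n\big),\qquad0\le\theta\le1.
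$$

By the Cauchy-Schwarz inequality,

$$
[u(\mathbf r)-u(\mathbf z)]^2\le nd\ell^2\sum_k\int_0^1|\nabla_ku(\mathbf y^{k,\theta})|^2\,d\theta .
\tag{16}
$$

The energy of $\mathbf y^{k,\theta}$ has three parts. The interactions among the unmoved and frozen particles total at most $U(\mathbf r)$, because the potentials are nonnegative. Those of the moving particle total at most $JM$. The remaining ones involve a point $z_i$ and are controlled by the definition of $K(\mathbf r)$. Hence, for $\mathbf z\in K(\mathbf r)$,

$$
U(\mathbf y^{k,\theta})\le U(\mathbf r)+E,\qquad E=J\big[M+2^{d+3}M^2\ell^{-d}\big].
$$

Insert Eq. (16) in Eq. (15), bound $e^{-\beta U(\mathbf r)}$ by $e^{\beta E}e^{-\beta U(\mathbf y^{k,\theta})}$, and drop the restriction on $\mathbf z$. Under $\lambda\otimes\lambda$, the law of $\mathbf y^{k,\theta}$ has density at most $\max(\theta,1-\theta)^{-d}\le2^d$ with respect to $\lambda$. Therefore

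$$
\operatorname{Var}_{\mu_B}u\le2^{d+2}d\,n\ell^2e^{\beta E}\,\mu_B(\Gamma_Bu).
$$

This is Eq. (13) with the constant in Eq. (5), and case B is proved.

### 4.3 Ferromagnetic cells: the surface law is attained

Both examples of Theorem 2 have the same geometry. The torus is tiled by cubic cells of side $b$, each containing $n=b^d$ sites. The cells evolve independently, and their laws are symmetric under $\sigma\to-\sigma$. Take $f_x=(1+\sigma_x)/2$. The cavity of side $2b+1$ contains the cell of $x$, so the cavity average of $f_x$ is $1/2$ and the point-to-set correlation vanishes.

Let $\mathcal M$ be the sum of the spins in a cell. It is enough to show that, with probability at least $1/2$, $\mathcal M$ keeps its sign and satisfies $|\mathcal M|\ge n/2$ throughout $[0,\tau]$. The average of $f_x$ over the cell and over time then has variance at least $\frac12(\frac14)^2$. By convexity, $Q(\tau)\ge1/32$.

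For part (a), I use the usual bottleneck of the Ising model (Thomas, 1989). Each unsatisfied bond within a cell costs unit energy, and the Metropolis dynamics is started in equilibrium. Call a configuration *balanced* if $|\mathcal M|<n/2$. The sign of $\mathcal M$ cannot change without passing through such a configuration.

A balanced configuration has at least $n^2/16$ pairs of opposite spins. Join each pair by the path that adjusts the coordinates one after another. Each of these paths crosses an unsatisfied bond, and each bond lies on at most $b^{d+1}$ paths. There are thus at least $b^{d-1}/16$ unsatisfied bonds.

At most $2(dn)^k$ configurations have $k$ unsatisfied bonds, and the partition function is at least $2$. For $e^{\beta/2}\ge dn$, a balanced configuration therefore has probability

$$
P\le2\exp(-\beta b^{d-1}/32).
$$

The flip rates are at most $1$, so by stationarity the probability of visiting the balanced set before time $\tau$ is at most $(1+n\tau)P$. For $d\ge2$ and large $b$, this is below $1/2$ when $\tau=\exp(\beta b^{d-1}/64)$. Part (a) follows.

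## 5 Dynamics without detailed balance

### 5.1 Erasure by noise: a barrier limited by the volume

In case C there is no free energy to decrease, and the lemma is not available. I use instead the rare event in which noise erases the cavity. A similar event appears in the equilibrium proof of Montanari and Semerjian, where it couples two cavity dynamics. Here it gives a lower bound on the martingale increment in Eq. (10).

Let $\mathcal E$ be the event that two things happen during $[s,s+1]$:

(i) no clock of rate $\omega$ rings within distance $R$ of $B$;

(ii) every site of $B$ is reset at least once.

This event is independent of $X_s$. Since $1-e^{-\epsilon}\ge\epsilon/2$, its probability is at least

$$
p=e^{-\omega(\ell+2R)^d}(\epsilon/2)^{\ell^d}.
$$

On $\mathcal E$, no update reads the spins in $B$, and all of them end at $0$. Consequently,

$$
k_s=\langle h_{s+1}(X_{s+1})\mid X_s,\mathcal E\rangle
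$$

depends only on the exterior of $X_s$.

Let $h_s^*=\nu_s(h_s\mid\text{exterior})$. Restricting Eq. (10) to $\mathcal E$ and applying Jensen's inequality gives, for $s\le t-1$,

$$
I(s+1)-I(s)\ge p\,\nu_s[(k_s-h_s)^2]\ge p\,\nu_s[(h_s-h_s^*)^2].
\tag{17}
$$

The last step holds because $h^*_s$ is the best approximation of $h_s$ by a function of the exterior.

The integral of the left-hand side of Eq. (17) over $[0,t-1]$ equals $\int_{t-1}^tI-\int_0^1I$, which is at most $1$. On the remaining interval, of length at most $1$, use $\nu_s[(h_s-h_s^*)^2]\le1$. Finally, $\varphi_s=f-m^*_s$ has zero conditional mean and variance at most $1/4$. Thus

$$
\int_0^t\nu_s(\varphi_sh_s)^2\,ds
\le\frac14\int_0^t\nu_s[(h_s-h_s^*)^2]\,ds
\le\frac14\Big(\frac1p+1\Big)\le\frac1p .
$$

This is Eq. (8) with the constant in Eq. (6), and it holds site by site. The proof of Theorem 1 is complete.

### 5.2 Self-correcting cells: the volume law is attained

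It is known that irreversible dynamics can protect information better than thermal dynamics (Gács, 2001; Stahl and Lake, 2026). To reach the exponent $\beta\ell^d$, I adapt the idea of three-state majority protocols (Angluin, Aspnes and Eisenstat, 2008), adding stirring and a separation of rates.

Use the cells of section 4.3, with spins in $\{-1,0,1\}$. Each cell starts all $+1$ or all $-1$, with equal probabilities. The moves within a cell are the following.

(i) Each bond exchanges its two spins at rate $1$.

(ii) Each bond carrying $+1$ and $-1$ turns both into $0$ at rate $1$.

(iii) Each oriented bond $(y,y')$ has a *copy* clock of rate $e^{-\beta/2}$. When it rings and $\sigma_{y'}=0$, the spin at $y'$ takes the value $\sigma_y$.

(iv) Each site has three clocks of rate $e^{-\beta}$, which set its spin to $-1$, $0$ and $1$ respectively.

This system is in class C, with $R=\Delta=1$ and $\omega=4d+2$. The fast moves (i) and (ii) conserve $\mathcal M$. A ring of one of the slow clocks (iii) and (iv) changes it by at most $2$. A cell has between $n$ and $2dn$ oriented bonds, so the total rate $\gamma$ of its slow clocks is at most $(2d+3)ne^{-\beta/2}$. Below, $C'$ and $C''$ denote constants that depend only on $d$.

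*The fast moves remove the minority sign in mean time at most $C'n^4$.* If both signs are present, tag one spin of each. Until the next annihilation, their positions follow a symmetric Markov chain with unit rates on fewer than $n^2$ states. By the commute-time identity (Levin and Peres, 2017), the mean time to reach a given neighboring state of this chain is at most $n^2$. At most $db$ such steps make the tagged spins adjacent, so this takes mean time at most $dn^3$. Once adjacent, they annihilate before either is moved with probability at least $1/(4d)$, unless another annihilation occurs first. Some annihilation therefore occurs in mean time $O(n^3)$, and at most $n/2$ are needed.

*The slow moves push $\mathcal M$ away from zero.* By symmetry, suppose that the cell starts with $\mathcal M=n$. Let $\mathcal M_k$ be its magnetization just after the $k$-th slow ring. Call the next ring *regular* if it is a copy ring and the minority sign has been removed beforehand. Given the past, it fails to be regular with probability at most

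$$
\chi=C'n^4\gamma+3e^{-\beta/2}\le C''n^5e^{-\beta/2}.
$$

Suppose that $0<\mathcal M_k<n$. At a regular ring, the cell contains only the values $0$ and $+1$, and at least one oriented bond points from a $+1$ to a $0$. The ringing bond is uniformly distributed. Hence $\mathcal M$ cannot decrease, and it increases by $1$ with conditional probability at least $1/(2dn)$.

With $\zeta=e^{\beta/8}$, it follows that

$$
\big\langle\zeta^{-(\mathcal M_{k+1}-\mathcal M_k)}\mid\text{past}\big\rangle
\le1-\frac{(1-\chi)(1-\zeta^{-1})}{2dn}+\chi\zeta^2\le1 .
$$

The last inequality holds once $\beta\ge C\ln b$ with $C$ large, since then $\zeta\ge2$ and $\chi\zeta^2\le1/(8dn)$. If instead $\mathcal M_k=n$, then $\zeta^{-\mathcal M_{k+1}}\le\zeta^{2-n}$. The process $\zeta^{-\mathcal M_k}-k\zeta^{2-n}$, stopped when $\mathcal M$ first falls below $n/2$, is therefore a supermartingale.

The probability of such a fall within $K\ge1$ slow rings is then at most

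$$
\zeta^{n/2}\big(\zeta^{-n}+K\zeta^{2-n}\big)\le2K\zeta^{2-n/2}.
$$

For $K=\lceil\zeta^{n/4}\rceil$ and $n\ge24$, this is at most $1/4$. The probability of more than $K$ slow rings before time $\tau=\zeta^{n/4}$ is at most $\gamma\tau/K\le\gamma$, which is also at most $1/4$.

With probability at least $1/2$, therefore, $\mathcal M\ge n/2$ up to time $\tau=\exp(\beta b^d/32)$. By the criterion of section 4.3, this proves part (b) of Theorem 2.

## 6 Concluding remarks

How much of the case for a growing static length depends on equilibrium? For the dynamics considered here, none of it does. Structure that stays frozen for a long time must be encoded in the surroundings of a large cavity, whether the system is equilibrated, supercooled, aging or driven. Detailed balance matters for the exponent. If the cooperative length is identified with $\xi$, a barrier proportional to the cooperative volume, as in the picture of Adam and Gibbs (1965), is asymptotically impossible for thermal spin models in any state. It can be realized by driven ones.

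Some restrictions remain. The proofs do not cover Newtonian dynamics, hard cores, or attractive or unbounded pair potentials. Models with strict kinetic constraints are excluded by the lower bound on the rates, as they must be, since they are slow with trivial statics. I do not know whether the exponent $d$ can be lowered to $d-1$ for Brownian liquids. The examples of Theorem 2 consist of decoupled cells at $\beta\ge C\ln b$. They show that Eq. (7) is optimal in the stated generality, but not that a single homogeneous system attains it during aging.

Finally, the constants in Theorem 1 are far too large for a numerical comparison with laboratory lengths of a few molecular diameters. The result is a constraint on asymptotic behavior, which a theory of these systems must respect on both sides of the laboratory glass transition.
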